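\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\def\IR{\mathbb R}
\def\IZ{\mathbb Z}
\def\IN{\mathbb N}
\def\IQ{\mathbb Q}
\def\Qbar{\overline{\IQ}}
\def\N{\mathcal N}
\def\OO{\mathcal O}
\def\F{\mathcal F}
\def\C{\mathcal C}
\def\ee{\mathbf e}
\newcommand{\house}[1]{\overline{|#1|}}
\def\Nhouse{\N_{\house{\,\cdot\,}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}

\title{Northcott numbers under finite extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

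\begin{abstract}
Let $F/\IQ$ be a Galois extension. For each prime $p$ at which $F$ has finite local degree, let $e_p$ be the ramification index and $q_p$ the size of the residue field. Bombieri and Zannier bounded the Northcott number of $F$ from below in terms of these data. Their bound decays exponentially with the residue degrees, and can collapse when $F$ is replaced by a finite extension. We prove that the Northcott number itself does not collapse. More precisely:
\begin{enumerate}
\item Every finite extension of $F$ has Northcott number at least $\frac12\sum_p\frac{(q_p-1)\log p}{e_pq_p^2}$ for the Weil height. This is at least three quarters of the Bombieri--Zannier bound for $F$.
\item The ring of integers of every finite extension of $F$ has Northcott number at least $\prod_p p^{1/(e_p(q_p-1))}$ for the house, and this is sharp.
\item For each $t\geq1$ there is a Galois extension of $\IQ$ such that the ring of integers of each of its finite extensions has Northcott number exactly $t$ for the house.
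\end{enumerate}
No condition is imposed on the degree or on the ramification of the finite extension. The proof of (1) combines a local Frobenius argument with the Brunn--Minkowski inequality for arithmetic Okounkov bodies.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the behaviour of Northcott numbers when a field of algebraic numbers is replaced by a finite extension. We write $h(\alpha)$ for the absolute logarithmic Weil height of $\alpha\in\Qbar$, and $\house{\alpha}$ for its house, the largest modulus of a conjugate of $\alpha$. The following notion is due to Vidaux and Videla \cite{VV} for the Weil height, and to Pazuki, Technau and Widmer \cite{PTW} in general.

\begin{definition}[Northcott number]
Let $A\subset\Qbar$ and $f:\Qbar\to[0,\infty)$. The \emph{Northcott number} $\N_f(A)\in[0,\infty]$ is the infimum of all $t$ such that $f(\alpha)<t$ for infinitely many $\alpha\in A$. The set $A$ has the \emph{Northcott property} if $\N_h(A)=\infty$.
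\end{definition}

We first recall what is known. In \cite{PTW} it is shown that every $t\geq1$ occurs as $\Nhouse(\OO_L)$ for the ring of integers $\OO_L$ of a field $L$, and that every interval $[t,2t]$ contains some $\N_h(L)$. Okazaki and Sano \cite{OS} then realised every positive number as $\N_h(L)$. These fields are towers of radical extensions, built for the purpose.

For Galois extensions the basic tool is a theorem of Bombieri and Zannier. Let $F/\IQ$ be Galois, and let $S(F)$ be the set of primes at which $F$ has finite local degree. For $p\in S(F)$ let $e_p$ be the ramification index of $F$ at $p$, and let $q_p$ be the cardinality of its residue field. Then \cite[Theorem 2]{BZ} states that
\begin{equation}\label{eq:BZ}
\N_h(F)\geq\frac12\,\mathfrak S(F),\qquad\text{where }\ \mathfrak S(F)=\sum_{p\in S(F)}\frac{\log p}{e_p(q_p+1)}.
\end{equation}
Fili and Petsche \cite{FP} improved the factor $1/(q_p+1)$ to $q_p/(q_p^2-1)$. The standard example is the field $\IQ^S$ of totally $S$-adic numbers, that is, the largest field in which all primes of the set $S$ split completely.

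Now let $L$ be a finite extension of $F$. By a result of Dvornicich and Zannier \cite[Theorem 2.1]{DZ}, if $F$ has the Northcott property then so has $L$. No such principle holds for finite Northcott numbers. As noted in \cite[Remark 1]{PTW}, the field of totally real numbers has positive Northcott number, and adjoining $\sqrt{-1}$ brings it down to $0$. The sum $\mathfrak S$ is unstable as well. If $K$ is cyclic of degree $f$ and $p$ is inert in $K$, then \eqref{eq:BZ} gives only $\log p/(2p^f+2)$ for the field $K\IQ^{\{p\}}$. Answering a question of Checcoli and Fehm \cite{CF}, Jenvrin \cite{Je} showed that a finite extension can even turn a divergent sum $\mathfrak S$ into a convergent one. This leads to the following question.

\begin{question}\label{qu}
Suppose $\mathfrak S(F)>0$. Can finite extensions of $F$ have arbitrarily small Northcott number?
\end{question}

Our main result shows that they cannot, and that nearly all of the bound \eqref{eq:BZ} survives.

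\begin{theorem}\label{thm:Weil}
Let $F/\IQ$ be a Galois extension, with $e_p$ and $q_p$ as above. Then every finite extension $L$ of $F$ satisfies
$$\N_h(L)\geq\frac12\sum_{p\in S(F)}\frac{(q_p-1)\log p}{e_pq_p^2}.$$
\end{theorem}

The term at $p$ is $1-q_p^{-2}$ times the corresponding term in \eqref{eq:BZ}, so $\N_h(L)\geq\frac38\mathfrak S(F)$. For instance, whichever number field $K$ we take, the field $K\IQ^{\{2\}}$ has only finitely many elements of height below $0.086$. To the best of our knowledge no positive bound independent of $K$ was known. Finitely many exceptions must be allowed, as $K$ may contain $2^{1/n}$. Since $\N_h(\IQ^{\{p\}})\leq\log p/(p-1)$ (see \cite[Example 2]{BZ}), the bound for this field is optimal up to a factor that tends to $2$ as $p$ grows.

Theorem \ref{thm:Weil} also says something about a single Galois extension, because we may apply it to the fixed field of any finite normal subgroup. This gives a bound in which the local degrees do not appear at all.

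\begin{corollary}\label{cor:FC}
Let $L/\IQ$ be a Galois extension. Let $\mathcal P$ be the set of primes whose decomposition group in $\Gal(L/\IQ)$ is finite and has only finitely many conjugates. Then
$$\N_h(L)\geq\frac12\sum_{p\in\mathcal P}\frac{(p-1)\log p}{p^2}.$$
In particular, $L$ has the Northcott property if $\sum_{p\in\mathcal P}(\log p)/p$ diverges.
\end{corollary}

Let $\IQ^{(d)}$ be the compositum of all number fields of degree at most $d$. Bombieri and Zannier \cite[Theorem 1]{BZ} proved by a ramification argument that its maximal abelian subfield has the Northcott property. This cannot be deduced from \eqref{eq:BZ}, as the sum converges for that field \cite[Proposition 2.6]{CF}. It is, however, a special case of Corollary \ref{cor:FC}.

We do not settle Bombieri and Zannier's question whether $\IQ^{(d)}$ itself has the Northcott property for $d\geq3$. A proof was announced in \cite{Ca}, but the later papers \cite{MTWY,Ka} treat the question as open. Our method needs finite conjugacy classes, and it gives no control of the finitely many exceptional elements.\\

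Next we turn to the house, for which we obtain an exact result.

\begin{theorem}\label{thm:house}
Let $F/\IQ$ be a Galois extension, with $e_p$ and $q_p$ as above. Then every finite extension $L$ of $F$ satisfies
$$\Nhouse(\OO_L)\geq\prod_{p\in S(F)}p^{\frac{1}{e_p(q_p-1)}}.$$
If $S$ is a finite set of primes and $L$ is a finite extension of $\IQ^S$, then $\Nhouse(\OO_L)=\prod_{p\in S}p^{1/(p-1)}$.
\end{theorem}

As a consequence, the realisation problems of \cite{PTW} have solutions that are Galois over $\IQ$ and stable under all finite extensions.

\begin{theorem}\label{thm:spectrum}
Let $t\geq1$ and $\epsilon>0$. There is a Galois extension $F/\IQ$ such that every finite extension $L$ of $F$ satisfies
$$\Nhouse(\OO_L)=t\qquad\text{and}\qquad\left(\tfrac12-\epsilon\right)\log t\leq\N_h(L)\leq\log t.$$
\end{theorem}

Let us describe the proof of Theorem \ref{thm:Weil}. The proof of \eqref{eq:BZ} counts pairs of conjugates that agree modulo a prime. In $L$ the residue fields can be huge, and such coincidences are too rare. Instead we attach to $\alpha\in L$ the point whose coordinates are its conjugates over $F$. Infinitely many $\alpha$ of small height then give a variety, about whose dimension and degree we know nothing. A model for what we need is the following variant of Ogg's gonality bound \cite{Ogg}. Suppose a curve over $\mathbb F_q$ carries a function $f$ of degree $r$ with coefficients in \emph{any} extension of $\mathbb F_q$. Then it has at most $(q+1)r$ rational points, because at these points $f^q$ agrees with a conjugate of $f$. Proposition \ref{prop:key} is a version of this argument for lattices of $p$-adic functions, and it tolerates arbitrary ramification.

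To use it without losing a factor equal to the dimension, we work with a space of polynomials that nearly maximises an arithmetic volume, and we compare two estimates for second derivatives of this volume. The lower estimate comes from Proposition \ref{prop:key} and Castelnuovo's base point free pencil trick. The upper estimate is an inequality of Hodge index type, which we deduce from the Brunn--Minkowski inequality in the manner of Okounkov, Lazarsfeld and Musta\c t\u a \cite{LM}, and Kaveh and Khovanskii \cite{KK}. The convex bodies are those of Boucksom and Chen \cite{BC}; see also Yuan \cite{Yu}. Related variational arguments with arithmetic volumes appear in the work of Ikoma \cite{Ik} and Szachniewicz \cite{Sz}. The proof of Theorem \ref{thm:house} is much simpler, and rests on a determinant of Fekete type and on integer-valued polynomials.

\section{Definitions and basic reductions}\label{sec:setup}

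We write $\IN=\{1,2,\ldots\}$ and $\IN_0=\IN\cup\{0\}$. For a place $v$ of a number field $K$, we let $|\cdot|_v$ be the absolute value on an algebraic closure $\overline{K_v}$ of the completion that extends the usual real or $p$-adic one on $\IQ$.

Let $F/\IQ$ be Galois and let $L/F$ be finite. The normal closure of $L$ over $\IQ$ is still finite over $F$, and enlarging $L$ cannot increase its Northcott numbers. So for the lower bounds in Theorems \ref{thm:Weil} and \ref{thm:house} we may assume that $L/\IQ$ is Galois. We put
$$G=\Gal(L/F),\qquad N=\#G,$$
and we fix a finite set $S\subset S(F)$ and an infinite set $\Sigma\subset L$.

\begin{lemma}\label{lem:setup}
After replacing $\Sigma$ by an infinite subset, there is a number field $K\subset L$, Galois over $\IQ$, with the following properties.
\begin{enumerate}
\item[(a)] The Zariski closure $Y$ of $\{(g\alpha)_{g\in G};\ \alpha\in\Sigma\}$ in $\Qbar^G$ is irreducible of dimension $m\geq1$, and its ideal is generated by polynomials over $K$.
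\item[(b)] Let $v$ be a place of $K$ above $p\in S$, and let $E=K_v$. Every $K$-embedding $\iota:L\to\overline{K_v}$ has image in $E$. The field $E_0=\IQ_p\,\iota(F)$ does not depend on $\iota$, has ramification index $e_p$, and has a residue field with $q_p$ elements. The extension $E/E_0$ is Galois, and for each $\delta\in\Gal(E/E_0)$ there is $\tilde\delta\in G$ with $\delta\circ\iota=\iota\circ\tilde\delta$ for all $\iota$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a positive-dimensional irreducible component $Y$ of the Zariski closure, and keep only those $\alpha$ whose points lie on $Y$. These points are dense in $Y$. They are $L$-rational, so the ideal of $Y$ is generated by finitely many polynomials over $L$. Since $L/F$ is finite, $L$ has finite local degree at each $p\in S$. Take a Galois number field $K\subset L$ that contains the coefficients of these polynomials, satisfies $KF=L$, and has the same local degree as $L$ at each $p\in S$. Then (a) holds.

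The field $\IQ_p\,\iota(L)$ contains $E$ and has the same degree over $\IQ_p$, so it equals $E$. As $F$ and $L$ are normal over $\IQ$, their images do not depend on the embedding, and $E/\IQ_p$ is Galois. For $\delta\in\Gal(E/E_0)$ the embeddings $\delta\circ\iota$ and $\iota$ agree on $F$. Hence $\delta\circ\iota=\iota\circ\tilde\delta$ for some $\tilde\delta\in G$. On $K$ the automorphism $\tilde\delta$ agrees with $\delta$. Since $KF=L$, it does not depend on $\iota$.
\end{proof}

We regard the elements of the coordinate ring $K[Y]$ as functions from $\Sigma$ to $L$. It is a domain, generated by the functions $x_g:\alpha\mapsto g\alpha$. Each $x_g$ takes infinitely many values, and so is transcendental over $K$. If $s_1,\ldots,s_r\in K[Y]$ are linearly independent over $K$, then by (a) they are linearly independent over $\Qbar$ as functions on $\Sigma$. Hence
\begin{equation}\label{eq:det}
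\det(s_j(\alpha_i))_{i,j}\neq0\quad\text{for suitable }\alpha_1,\ldots,\alpha_r\in\Sigma.
\end{equation}
For any place $v$ of $K$ let $\Omega_v$ be the set of pairs $\omega=(\alpha,\iota)$, where $\alpha\in\Sigma$ and $\iota:L\to\overline{K_v}$ is a $K$-embedding. We put $s(\omega)=\iota(s(\alpha))$, and extend this linearly to $s\in K[Y]\otimes_KK_v$. In the situation of (b) we then have
\begin{equation}\label{eq:conj}
x_g(\omega)\in E\quad\text{and}\quad\delta(x_g(\omega))=x_{\tilde\delta g}(\omega)\qquad(\omega\in\Omega_v,\ \delta\in\Gal(E/E_0)).
\end{equation}

\section{A local inequality for spaces of $p$-adic functions}\label{sec:local}

In this section $E/E_0$ is any Galois extension of finite extensions of $\IQ_p$, with group $D$ and ramification index $e$. Let $\OO$ and $\OO_0$ be the valuation rings, and let $\ord$ be the normalised valuation of $E$. Let $\varpi$ be a uniformiser of $E_0$, so that $\ord\varpi=e$, and put $q=\#(\OO_0/\varpi\OO_0)$. The length of a finite $\OO$-module is determined by its cardinality.

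Let $\Omega$ be a set and let $\C=\OO^\Omega$. For a finite-dimensional $E$-space $U$ of bounded functions $\Omega\to E$ we write $U^\circ=U\cap\C$. This is an $\OO$-lattice in $U$.

Suppose for the moment that $\Omega$ is finite. We identify $\widetilde\C=\OO\otimes_{\OO_0}\C$ with a submodule of finite index of $\C^D$ by
\begin{equation}\label{eq:ident}
u\otimes s\longmapsto(\delta(u)s)_{\delta\in D}.
\end{equation}
For a family $U=(U_\delta)_{\delta\in D}$ of subspaces of $E^\Omega$ we define
$$i(U)=\length\Big(\bigoplus_\delta U_\delta^\circ\Big/\Big(\widetilde\C\cap\bigoplus_\delta U_\delta^\circ\Big)\Big).$$
Write $\OO=\OO_0[\theta]$, and let $\mathfrak d=\sum_{\delta\neq1}\ord(\theta-\delta\theta)$ be the exponent of the different.

\begin{lemma}\label{lem:index}
We have $i(U)\geq\frac{\mathfrak d}2\sum_\delta\dim U_\delta$, with equality if all the $U_\delta$ are equal.
\end{lemma}

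\begin{proof}
Number the elements of $D$, and write $\theta_1,\theta_2,\ldots$ and $U_1,U_2,\ldots$ accordingly. The elements of $\widetilde\C$ are the tuples $(P(\theta_j))_j$, where $P$ is a polynomial with coefficients in $\C$. If $P(z)$ vanishes at $\theta_1,\ldots,\theta_{j-1}$, then it is divisible by $\prod_{k<j}(z-\theta_k)$, and so $P(\theta_j)\in\prod_{k<j}(\theta_j-\theta_k)\,\C$. Filtering both modules by the number of initial zero coordinates, we get
$$i(U)\geq\sum_j\dim U_j\sum_{k<j}\ord(\theta_j-\theta_k).$$
If all $U_j$ are equal then this is an equality, as the polynomials $s\prod_{k<j}(z-\theta_k)$ with $s\in U_j^\circ$ show. Now add the same estimate for the reversed numbering, and use $\sum_{k\neq j}\ord(\theta_j-\theta_k)=\mathfrak d$.
\end{proof}

Now let $\Omega$ be arbitrary, and fix a finite-dimensional $E$-space $V$ of bounded functions $\Omega\to E$. We call a pair $\xi,\eta\in\C$ \emph{unimodular} if at each point of $\Omega$ at least one of the two values is a unit. For such a pair we set
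$$\rho(\xi,\eta)=\dim(\xi V+\eta V),\qquad\ell(\xi,\eta)=\length\big((\xi V+\eta V)^\circ/(\xi V^\circ+\eta V^\circ)\big).$$
The group $D$ acts on the values of functions. We do not assume that it preserves $V$.

\begin{proposition}[Key Proposition]\label{prop:key}
For every unimodular pair $\xi,\eta$ we have
$$\sum_{\delta\in D}\ell(\delta\xi^q,\delta\eta^q)\geq e\sum_{\delta\in D}\big(\rho(\delta\xi^q,\delta\eta^q)-\rho(\delta\xi,\delta\eta)\big).$$
\end{proposition}

\begin{proof}
Only finitely many spaces $U$ occur in the statement. For each of them, the reduction of $U^\circ$ modulo the maximal ideal is a finite set of functions. Hence there is a finite subset of $\Omega$ such that restriction to it preserves the supremum norm on all these spaces. So we may assume that $\Omega$ is finite.

Put $\widetilde V=\OO\otimes_{\OO_0}V^\circ$. As $V^\circ$ is a direct summand of $\C$, we have $\widetilde V=\widetilde\C\cap(V^\circ)^D$. View $\widetilde\C$ as the ring of functions $\Omega\to\OO\otimes_{\OO_0}\OO$, and write $\xi\otimes1$ for the function $\omega\mapsto\xi(\omega)\otimes1$. For $k\in\{1,q\}$ consider
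$$\mu_k:\widetilde V^2\to\widetilde\C,\qquad(\sigma,\tau)\mapsto(\xi^k\otimes1)\sigma+(\eta^k\otimes1)\tau.$$
This map is linear for the action of $\OO$ on either tensor factor. Ranks and lengths are the same for both actions, since they are determined by $\IZ_p$-ranks and cardinalities. Under \eqref{eq:ident}, $\mu_k$ is the restriction of the direct sum of the maps
$$\mu_{k,\delta}:V^2\to E^\Omega,\qquad(s,t)\mapsto\delta(\xi^k)s+\delta(\eta^k)t.$$
So $\mu_k$ has rank $r_k=\sum_\delta\rho(\delta\xi^k,\delta\eta^k)$. Let $\tilde\ell$ be the length of the torsion submodule of the cokernel of $\mu_q$. We will show that
\begin{equation}\label{eq:two}
e(r_q-r_1)\leq\tilde\ell\leq\sum_\delta\ell(\delta\xi^q,\delta\eta^q).
\end{equation}

For the first inequality we let $\OO$ act on the left factor. Choose $\OO_0$-bases $(s_j)$ of $V^\circ$ and $(u_i)$ of $\OO$, and write $s_j(\omega)=\sum_ic_{ij\omega}u_i$ with $c_{ij\omega}\in\OO_0$. In the resulting bases the matrix $\mathbf M_k$ of $\mu_k$ has the entries $\xi(\omega)^kc_{ij\omega}$ and $\eta(\omega)^kc_{ij\omega}$. Since $c^q\equiv c\pmod\varpi$ for $c\in\OO_0$, we have $\mathbf M_q\equiv\mathbf M_1^{(q)}\pmod\varpi$, where $(q)$ denotes the entrywise $q$-th power. Factor $\mathbf M_1=\mathbf{AB}$ over $\OO$, where $\mathbf A$ has $r_1$ columns. The $q$-th power map is a ring endomorphism of $\OO/\varpi\OO$, and therefore
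$$\mathbf M_q\equiv\mathbf A^{(q)}\mathbf B^{(q)}\pmod\varpi.$$
The matrix on the right has rank at most $r_1$. So if $r_q>r_1$, then every minor of $\mathbf M_q$ of size $r_q$ is divisible by $\varpi^{r_q-r_1}$. The least valuation of such a minor is $\tilde\ell$, and the first inequality follows.

For the second inequality let $U_\delta^+\subset E^\Omega$ be the image and $U_\delta^-\subset V^2\subset E^{\Omega\sqcup\Omega}$ the kernel of $\mu_{q,\delta}$. Write $i(V^2)$ for the value of $i$ on the constant family $V^2$. We compute the colength of $\mu_q(\widetilde V^2)$ in $\bigoplus(U_\delta^+)^\circ$ in two ways. Passing through its saturation in $\widetilde\C$ gives $\tilde\ell+i(U^+)$. Passing through $\bigoplus\mu_{q,\delta}((V^\circ)^2)$ gives $\sum_\delta\ell(\delta\xi^q,\delta\eta^q)+i(V^2)-i(U^-)$. Hence
$$\sum_\delta\ell(\delta\xi^q,\delta\eta^q)-\tilde\ell=i(U^+)+i(U^-)-i(V^2).$$
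As $\dim U_\delta^++\dim U_\delta^-=\dim V^2$, the right-hand side is non-negative by Lemma \ref{lem:index}. This proves \eqref{eq:two}.
\end{proof}

\section{Application to lattices of polynomial functions}\label{sec:lattices}

We return to the setting of Section \ref{sec:setup}. In this section and the next we assume that
$$h(\alpha)\leq T\quad\text{for all }\alpha\in\Sigma.$$
For a vector $a=(a_g)_{g\in G}$ with non-negative entries we write $|a|=\sum_ga_g$, and we denote the unit vectors by $\ee_g$. For $a\in\IN_0^G$ let $R_a\subset K[Y]$ be the $K$-span of the monomials $\prod_gx_g^{i_g}$ with $0\leq i_g\leq a_g$. The product of two subspaces means the span of the products of their elements. Then $R_aR_b=R_{a+b}$, and $\dim R_a=O((1+|a|)^m)$.

For a place $v$ of $K$ and $s\in R_a\otimes_KK_v$ we set
$$\|s\|_{a,v}=\sup_{\omega\in\Omega_v}|s(\omega)|_v\prod_g\max\{1,|x_g(\omega)|_v\}^{-a_g}.$$
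Let $V$ be a $K$-subspace of $R_a$. By \eqref{eq:det} this defines a norm on $V\otimes_KK_v$, and any given basis of $V$ is orthonormal at all but finitely many $v$. Hence
$$\Lambda(V,a)=\{s\in V;\ \|s\|_{a,v}\leq1\text{ for all finite }v\}$$
is an $\OO_K$-lattice in $V$, whose completion at each finite $v$ is the unit ball. On $V\otimes_\IQ\IR=\prod_{v\mid\infty}V\otimes_KK_v$ we use the norm $\|\cdot\|_a=\max_{v\mid\infty}\|\cdot\|_{a,v}$, with unit ball $B(V,a)$. We put
$$\chi(V,a)=\frac1{[K:\IQ]}\log\frac{\vol B(V,a)}{\covol\Lambda(V,a)}.$$
Let $\F^t(V,a)$ be the $K$-span of all $s\in\Lambda(V,a)$ with $\|s\|_a\leq\exp(-t)$. For $1\leq j\leq\dim V$ let $t_j(V,a)$ be the largest $t$ with $\dim\F^t(V,a)\geq j$.

\begin{lemma}\label{lem:minima}
Let $V\subset R_a$ and $V'\subset R_{a'}$ be non-zero subspaces, and let $r=\dim V$.
\begin{enumerate}
\item[(a)] $\F^0(R_a,a)=R_a$, and $\F^t(V,a)\,\F^{t'}(V',a')\subset\F^{t+t'}(VV',a+a')$.
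\item[(b)] $t_j(V,a)\leq T|a|$ for all $j$.
\item[(c)] $\chi(V,a)=\sum_jt_j(V,a)+O(r\log2r)$, with an implied constant depending only on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Monomials have norm at most $1$ at all places, and the norms are submultiplicative. This gives (a). For (b) let $s\in\Lambda(V,a)$ be non-zero, and choose $\alpha\in\Sigma$ with $s(\alpha)\neq0$. The product formula for $s(\alpha)$ gives
$$0\leq\log\|s\|_a+\sum_ga_gh(g\alpha)\leq\log\|s\|_a+T|a|.$$
For (c) let $\lambda_1\leq\lambda_2\leq\cdots$ be the successive minima of $\Lambda(V,a)$ as a $\IZ$-lattice, and let $(j-1)[K:\IQ]<i\leq j[K:\IQ]$. Counting dimensions gives $\lambda_i\geq\exp(-t_j)$, and multiplying by an integral basis of $K$ gives $\lambda_i\ll_K\exp(-t_j)$. Now apply Minkowski's second theorem.
\end{proof}

For a finite place $v$, $g\in G$ and $k\in\IN$, let $\ell_v(V,a;g,k)$ be the length at $v$ of the finite $\OO_K$-module
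$$\Lambda(V+x_g^kV,\,a+k\ee_g)\big/\big(\Lambda(V,a)+x_g^k\Lambda(V,a)\big).$$
Let $e(v)$ be the ramification index of $v$ over $\IQ$. Let $w_v$ be the logarithm of the size of its residue field, divided by $[K:\IQ]$, so that
\begin{equation}\label{eq:weights}
\sum_{v\mid p}e(v)w_v=\log p.
\end{equation}

\begin{lemma}\label{lem:gain}
Let $V\subset R_a$, let $v$ lie above $p\in S$, and let $q=q_p$. Then
$$\sum_{g\in G}\ell_v(V,a;g,q)\geq\frac{e(v)}{e_p}\sum_{g\in G}\big(\dim(V+x_g^qV)-\dim(V+x_gV)\big).$$
\end{lemma}

\begin{proof}
On $\Omega_v$ put $\eta_g=1$ where $|x_g|_v\leq1$, and $\eta_g=1/x_g$ elsewhere. Put $\xi_g=x_g\eta_g$. These pairs are unimodular, and by \eqref{eq:conj} we have $\delta\xi_g=\xi_{\tilde\delta g}$ and $\delta\eta_g=\eta_{\tilde\delta g}$. The map $s\mapsto s\prod_g\eta_g^{a_g}$ identifies $V\otimes_KE$ isometrically with a space of bounded functions on $\Omega_v$. For this space
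$$\rho(\xi_g^k,\eta_g^k)=\dim(V+x_g^kV),\qquad\ell(\xi_g^k,\eta_g^k)=\ell_v(V,a;g,k).$$
Apply Proposition \ref{prop:key} to each pair $\xi_g,\eta_g$, sum over $g$, and divide by $[E:E_0]$.
\end{proof}

Next we relate these lengths to second differences of $\chi$.

\begin{lemma}\label{lem:pencil}
Fix $g\in G$ and $V_0\subset R_a$. Put $x=x_g$ and $V_j=V_0+xV_0+\cdots+x^jV_0$, and suppose that $\dim V_j$ is an affine function of $j\in\IN_0$. Write $\chi_j=\chi(V_j,a+j\ee_g)$ and $\ell_v(j,k)=\ell_v(V_j,a+j\ee_g;g,k)$. Then for $1\leq k\leq j$ we have
\begin{equation}\label{eq:second}
\chi_{j+k}+\chi_{j-k}-2\chi_j\geq\sum_{v\nmid\infty}w_v\ell_v(j,k)-(\log2)\dim V_{j+k}.
\end{equation}
Moreover, if $k=iq$ with $i,q\in\IN$, then
\begin{equation}\label{eq:fejer}
\ell_v(j,k)=\sum_{|u|<i}(i-|u|)\,\ell_v(j+uq,q).
\end{equation}
\end{lemma}

\begin{proof}
Call a sequence of the form $s,xs,\ldots,x^ns$ a string. We claim that each finite-dimensional $V\subset K[Y]$ has a basis consisting of $r=\dim(V+xV)-\dim V$ strings. Suppose $V\neq0$. Then $r\geq1$, because $x$ is transcendental. The space $V'=\{s\in V;\ xs\in V\}$ has dimension $\dim V-r$. By induction it has a basis of $r'=\dim(V'+xV')-\dim V'$ strings. Lengthening each of them by one gives a basis of $V'+xV'\subset V$. We complete it to a basis of $V$ by $r-r'$ strings with one element each, and the claim follows.

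Take such a basis of $V_0$. Lengthening each string by $j$ gives a spanning set of $V_j$, which is a basis by the hypothesis on dimensions. Let $M_j$ be its $\OO_K$-span. Working string by string we see that
\begin{equation}\label{eq:exact}
0\longrightarrow V_{j-k}\longrightarrow V_j^2\longrightarrow V_{j+k}\longrightarrow0,\qquad u\mapsto(x^ku,-u),\quad(s,t)\mapsto s+x^kt,
\end{equation}
is exact, and that it stays exact with $M$ in place of $V$.

Let $\Lambda_j$ and $B_j$ be the lattice and the unit ball of $(V_j,a+j\ee_g)$. Give $V_j^2$ the maximum of the two norms. Then the first map in \eqref{eq:exact} is an isometry at every place. So $\Lambda_j^2\to\Lambda_{j+k}$ has kernel $\Lambda_{j-k}$, and by definition its cokernel has length $\ell_v(j,k)$ at $v$. If $c_v(j)\in\IZ$ denotes the relative length of $\Lambda_j$ over $M_j$ at $v$, it follows that
$$\ell_v(j,k)=c_v(j+k)+c_v(j-k)-2c_v(j).$$
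The identity \eqref{eq:fejer} holds for the second differences of any sequence, and so it is proved.

The body $B_j^2$ meets the kernel in $B_{j-k}$, and it is mapped into $2B_{j+k}$. Among parallel sections of a symmetric convex body the central one has the largest volume. So, for Haar measures compatible with \eqref{eq:exact}, we have $\vol(B_j^2)\leq\vol(B_{j-k})\vol(2B_{j+k})$. Also
$$\covol(\Lambda_j^2)=\covol(\Lambda_{j-k})\covol(\Lambda_{j+k})\,[\Lambda_{j+k}:\Lambda_j+x^k\Lambda_j].$$
Taking logarithms gives \eqref{eq:second}.
\end{proof}

\section{From lattices to convex bodies}\label{sec:bodies}

We now condense the information of Section \ref{sec:lattices} into two real functions. Put
$$\gamma=\frac12\sum_{p\in S}\frac{(q_p-1)\log p}{e_pq_p^2},$$
and write $\partial_g$ for the derivative with respect to the coordinate $y_g$ of $y\in\IR^G$.

\begin{proposition}\label{prop:functions}
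Let $T'>T$. There are constants $M,C>0$ such that for every $\epsilon\in(0,M)$ there exist continuous functions $H,\Phi:(0,\infty)^G\to(0,\infty)$ with the following properties.
\begin{enumerate}
\item[(a)] $H$ is a non-constant polynomial, which is non-decreasing and of degree at most $1$ in each variable. It satisfies $H\leq C$ on $(0,2]^G$.
\item[(b)] $M-\epsilon\leq\Phi(y)\leq M+T'|y|H(y)$, and $\Phi(y)\leq(1+T|y|)H(y)$.
\item[(c)] The function $(y,s)\mapsto(\Phi(y)+sH(y))^{1/(m+1)}$ is concave on $(0,\infty)^G\times[0,\infty)$.
\item[(d)] In the sense of distributions, $\partial_g^2\Phi\geq0$ for each $g$, and $\sum_g\partial_g^2\Phi\geq2\gamma\sum_g\partial_gH$.
\end{enumerate}
\end{proposition}

Before the proof we recall some facts on Okounkov bodies. Choose a smooth point of $Y(\Qbar)$, and local coordinates there of the form $x_g-c_g$. For a non-zero $s\in\Qbar[Y]$ let $\nu(s)\in\IN_0^m$ be the lexicographically least exponent in its Taylor expansion. For a finite-dimensional $K$-subspace $V\subset K[Y]$ let $\nu(V)$ be the set of values of $\nu$ on the non-zero elements of $V\otimes_K\Qbar$. Then (see \cite[Section 1]{LM})
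$$\#\nu(V)=\dim V,\qquad\nu(V)+\nu(V')\subset\nu(VV'),\qquad\nu(R_a)\subset[0,C_0|a|]^m,$$
with a constant $C_0$. If all $a_g\geq1$, then $\nu(R_a)$ contains $0$ and the $m$ unit vectors.

We need the following counting result \cite[Proposition 2.1]{LM}. Let $\Gamma_n\subset\IN_0^{m+1}$ be given for all positive multiples $n$ of some integer. Suppose that $\Gamma_n+\Gamma_{n'}\subset\Gamma_{n+n'}$, that the sets $\Gamma_n/n$ are uniformly bounded, and that the differences of the elements of some $\Gamma_n$ generate $\IZ^{m+1}$. Suppose also that no $\Gamma_n$ is empty. Then the closure $\Delta$ of $\bigcup_n\Gamma_n/n$ is convex, and
\begin{equation}\label{eq:count}
\lim_{n\to\infty}\#\Gamma_n/n^{m+1}=\vol\Delta.
\end{equation}

For $V\subset R_a$ and $u\in\IR$ we define
$$\Gamma(V,a,u)=\{(w,t)\in\IN_0^m\times\IN_0;\ w\in\nu(\F^{t-u}(V,a))\}.$$
By Lemma \ref{lem:minima}(a), and by counting the points for each $t$, we have
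\begin{gather}
\Gamma(V,a,u)+\Gamma(V',a',u')\subset\Gamma(VV',a+a',u+u'),\label{eq:add}\\
0\leq\#\Gamma(V,a,u)-\sum_j\max\{0,t_j(V,a)+u\}\leq\dim V.\label{eq:card}
\end{gather}

\begin{proof}[Proof of Proposition \ref{prop:functions}]
\emph{Step 1: a nearly optimal space.} Call $(a,c)\in\IQ_{>0}^G\times\IR$ admissible if $T'|a|+c=1$. For such a pair let $\Delta(a,c)$ be the closure of the union of the sets $\frac1n\Gamma(R_{na},na,nc)$, taken over all $n\in\IN$ with $na\in\IN^G$. By \eqref{eq:add} it is convex. If it is not empty, then Lemma \ref{lem:minima}(b) gives $T|a|+c\geq0$, that is,
\begin{equation}\label{eq:abound}
|a|\leq1/(T'-T).
\end{equation}
The last coordinate on $\Delta(a,c)$ is at most $T|a|+c\leq1$. So all these sets lie in one bounded set, and
$$M=\sup\{\vol\Delta(a,c);\ (a,c)\text{ admissible}\}$$
is finite. If $c>0$, then $\Delta(a,c)$ contains $\frac1n(\nu(R_{na})\times\{0,1\})$ for suitable large $n$. Thus $M>0$.

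Given $\epsilon$, choose an admissible pair $(a,c)$ and $n_0\in\IN$ such that the convex hull $\Pi$ of $\frac1{n_0}\Gamma(R_{n_0a},n_0a,n_0c)$ has volume at least $M-\epsilon$. This is possible because, by \eqref{eq:add}, these sets grow when $n_0$ is replaced by a multiple. Put
$$W=\F^{-n_0c}(R_{n_0a},n_0a),$$
so that $\Gamma(W,n_0a,n_0c)=\Gamma(R_{n_0a},n_0a,n_0c)$. For a multiple $n$ of $n_0$ and $b\in\IN_0^G$ we define
$$V(n,b)=W^{n/n_0}R_b\subset R_{na+b}.$$
This space is always taken with the norms of degree $na+b$, and we write $t_j(n,b)$, $\chi(n,b)$ and $\ell_v(n,b;g,k)$ accordingly. By Lemma \ref{lem:minima}(a) we have $t_j(n,b)\geq-nc$ for all $j$, and
$$Z(n,b)=\sum_j(t_j(n,b)+nc)$$
is non-decreasing in each $b_g$. From now on $n$ tends to infinity through the factorials.\\

\emph{Step 2: the function $H$.} The direct sum of the spaces $W^iR_b$ is a finitely generated standard multigraded $K$-algebra. Hence there are $b_0\in\IN$ and a polynomial $P$ with $\dim V(n,b)=P(n,b)$ whenever $n$ and all $b_g$ are at least $b_0$. Since $V(n,b)\subset R_{na+b}$, the degree of $P$ is at most $m$. We have
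$$V(n,b+\ee_g)=V(n,b)+x_gV(n,b),\qquad x_gV(n,b-\ee_g)\subset V(n,b)\cap x_gV(n,b).$$
So the dimension is a concave function of $b_g$. It is also non-negative, and therefore $P$ has degree at most $1$ in each $b_g$. Define the polynomial
$$H(y)=\lim_{n\to\infty}P(n,ny)/n^m.$$
On $(0,\infty)^G$ it is non-decreasing in each variable. As $\dim V(n,b)\geq\dim R_b\gg(\min_gb_g)^m$, it is positive there and not constant. By \eqref{eq:abound} it is bounded on $(0,2]^G$ by a constant $C$ that does not depend on $\epsilon$. This proves (a).\\

\emph{Step 3: the function $\Phi$.} Let $y\in\IQ_{>0}^G$ and $s>0$, and consider the sets
$$\Gamma_n=\Gamma\big(V(n,ny),\,n(a+y),\,n(c+s)\big).$$
For sufficiently divisible $n$ they contain a translate of $\nu(R_{ny})\times\{0,1\}$. So \eqref{eq:count} applies, and gives a convex body $\Delta_{y,s}$. By \eqref{eq:card} the limit $\Phi(y)=\lim Z(n,ny)/n^{m+1}$ exists, and
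$$\vol\Delta_{y,s}=\Phi(y)+sH(y).$$
By \eqref{eq:add}, for rational $\lambda\in(0,1)$ we have
$$\lambda\Delta_{y,s}+(1-\lambda)\Delta_{y',s'}\subset\Delta_{\lambda y+(1-\lambda)y',\,\lambda s+(1-\lambda)s'}.$$
The Brunn--Minkowski inequality now gives the concavity in (c) for rational $y$ and rational weights, first for $s>0$ and then for $s\geq0$. Being monotone, $\Phi$ is locally bounded. Hence it is locally Lipschitz, and it extends continuously to $(0,\infty)^G$. This proves (c). By monotonicity, $Z(n,b)/n^{m+1}-\Phi(b/n)$ tends to $0$ uniformly for $b/n$ in compact subsets of $(0,\infty)^G$. With Lemma \ref{lem:minima}(c) we obtain, with the same uniformity,
\begin{equation}\label{eq:chi}
\chi(n,b)=n^{m+1}\big(\Phi(b/n)-cH(b/n)+o(1)\big).
\end{equation}

It suffices to check (b) for rational $y$. The body $\Delta_{y,s}$ contains $\Pi$. Letting $s\to0$ gives $\Phi(y)\geq M-\epsilon$. Next, with $c'=c-T'|y|$, the pair $(a+y,c')$ is admissible. By \eqref{eq:card},
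$$Z(n,ny)-nT'|y|\dim V(n,ny)=\sum_j(t_j(n,ny)+nc')\leq\#\big(n\Delta(a+y,c')\cap\IZ^{m+1}\big).$$
Dividing by $n^{m+1}$ gives $\Phi(y)-T'|y|H(y)\leq M$. Finally, Lemma \ref{lem:minima}(b) gives $t_j(n,ny)+nc\leq n(1+T|y|)$, and the last inequality in (b) follows.\\

\emph{Step 4: second derivatives.} Let $\psi\geq0$ be a smooth function with compact support in $(0,\infty)^G$. For each $n$ choose an integer $k\sim n^{3/4}$ that is divisible by $q_p$ for all $p\in S$. Consider
$$I_g=\sum_b\psi(b/n)\big(\chi(n,b+k\ee_g)+\chi(n,b-k\ee_g)-2\chi(n,b)\big).$$
We move the second difference onto $\psi$, and use \eqref{eq:chi}, $k/n\to0$ and $\partial_g^2H=0$. This gives
\begin{equation}\label{eq:Ig}
I_g=k^2n^{N+m-1}\Big(\int\Phi\,\partial_g^2\psi+o(1)\Big).
\end{equation}

For a lower bound we apply Lemma \ref{lem:pencil} on each line in direction $\ee_g$ that meets the range of summation, starting at $b_g=b_0$. Its hypothesis holds for large $n$ by Step 2. The last term of \eqref{eq:second} contributes $O(n^{N+m})=o(k^2n^{N+m-1})$ in total. We discard the places that are not above $S$. At a place above $p\in S$ we use \eqref{eq:fejer} with $q=q_p$, in which the coefficients add up to $(k/q_p)^2$. Let $\psi_n(b)$ be the minimum of $\psi$ on the cube $b/n+[-k/n,k/n]^G$. As all lengths are non-negative, we get
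\begin{equation}\label{eq:Iglower}
I_g\geq k^2\sum_{p\in S}\sum_{v\mid p}\frac{w_v}{q_p^2}\sum_b\psi_n(b)\,\ell_v(n,b;g,q_p)-o(k^2n^{N+m-1}).
\end{equation}
With \eqref{eq:Ig} this already shows that $\partial_g^2\Phi\geq0$.

For the $b$ in question we have $V(n,b)+x_g^{q_p}V(n,b)=V(n,b+q_p\ee_g)$. So Lemma \ref{lem:gain} yields
$$\sum_g\ell_v(n,b;g,q_p)\geq\frac{e(v)(q_p-1)}{e_p}\sum_g\frac{\partial P}{\partial b_g}(n,b)=\frac{e(v)(q_p-1)}{e_p}\,n^{m-1}\Big(\sum_g\partial_gH(b/n)+o(1)\Big).$$
Sum \eqref{eq:Iglower} over $g$, insert this bound, and use \eqref{eq:weights}. Comparing with \eqref{eq:Ig} and letting $n\to\infty$, we find
$$\int\Phi\sum_g\partial_g^2\psi\geq2\gamma\int\psi\sum_g\partial_gH.$$
This proves (d).
\end{proof}

\section{Proofs of Theorem \ref{thm:Weil} and Corollary \ref{cor:FC}}

\begin{proof}[Proof of Theorem \ref{thm:Weil}]
As in Section \ref{sec:setup} we assume that $L/\IQ$ is Galois. Suppose that $L$ contains an infinite set $\Sigma$ of elements of height at most $T$. Let $S\subset S(F)$ be finite, and let $T'>T$. It suffices to show that $\gamma\leq T'$. Take $M$, $C$, $H$ and $\Phi$ from Proposition \ref{prop:functions}, for a small $\epsilon\in(0,1)$.

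By (c), $\Phi$ is a power of a positive concave function. So it is locally the sum of a concave function and a smooth function. By Alexandrov's theorem \cite[Section 6.4]{EG} it has a second order Taylor expansion at almost every point, and the second derivatives in this expansion are the absolutely continuous parts of the distributional ones. Hence, by (a) and (d), there is a point $y$ with $|y|\leq\epsilon$ at which $\Phi$ has such an expansion, the gradient of $H$ is not zero, and
\begin{equation}\label{eq:laplace}
\sum_g\partial_g^2\Phi(y)\geq2\gamma\sum_g\partial_gH(y).
\end{equation}

Put $\Xi(y,s)=\Phi(y)+sH(y)$. For $s>0$ and any direction $w$, property (c) gives
$$\Xi\cdot\partial_w^2\Xi\leq\frac m{m+1}(\partial_w\Xi)^2$$
at $(y,s)$. Both sides are polynomials in $s$, so the inequality also holds at $s=0$. Let $\theta_g=\partial_g\Phi(y)/H(y)$ and take $w=(\ee_g,-\theta_g)$. At $(y,0)$ we have $\partial_w\Xi=0$ and $\partial_w^2\Xi=\partial_g^2\Phi-2\theta_g\partial_gH$. Therefore
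\begin{equation}\label{eq:hodge}
\partial_g^2\Phi(y)\leq2\theta_g\,\partial_gH(y).
\end{equation}
The numbers $\partial_gH(y)$ are non-negative and not all zero. So \eqref{eq:laplace} and \eqref{eq:hodge} show that $\theta_g\geq\gamma$ for some $g$.

Let $\kappa=\sqrt\epsilon$. By (d), $\Phi$ is convex in the variable $y_g$. Together with (b) this gives
$$\Phi(y+\kappa\ee_g)\geq\Phi(y)+\kappa\,\partial_g\Phi(y)\geq M-\epsilon+\kappa\gamma H(y).$$
On the other hand, (a) implies $\partial_gH(y)\leq H(y+\ee_g)\leq C$, and so (b) gives
$$\Phi(y+\kappa\ee_g)\leq M+T'(\kappa+\epsilon)(H(y)+C\kappa).$$
Finally, by (b) we have $H(y)\geq(M-\epsilon)/(1+T\epsilon)\geq M/2$ if $\epsilon$ is small. Combining the last two displays and dividing by $\kappa H(y)$, we arrive at
$$\gamma\leq\frac{2\kappa}M+T'(1+\kappa)\Big(1+\frac{2C\kappa}M\Big).$$
As $M$ and $C$ do not depend on $\epsilon$, we may let $\epsilon\to0$. This gives $\gamma\leq T'$.
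\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:FC}]
Let $S\subset\mathcal P$ be finite. The union of all decomposition groups above the primes in $S$ is a finite set of elements of finite order, and it is stable under conjugation. By Dicman's lemma \cite[14.5.7]{Ro} such a set generates a finite normal subgroup. Let $F$ be its fixed field. Then $F/\IQ$ is Galois, $L/F$ is finite, and each $p\in S$ splits completely in $F$. Apply Theorem \ref{thm:Weil} with $e_p=1$ and $q_p=p$ for $p\in S$, and let $S$ exhaust $\mathcal P$.
\end{proof}

\section{Proofs of Theorem \ref{thm:house} and Theorem \ref{thm:spectrum}}

For a set $S$ of primes we put $c(S)=\sum_{p\in S}\log p/(p-1)$. The upper bounds come from the following special case of Rumely's Fekete--Szeg\H o theorem with splitting conditions \cite{Ru}. It is the case of a closed disc at the infinite place and of the sets $\IZ_p$, of capacity $p^{-1/(p-1)}$, at the primes $p\in S$.

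\begin{lemma}[Rumely]\label{lem:Rumely}
If $S$ is finite and $\log t>c(S)$, then $\IQ^S$ contains infinitely many algebraic integers of house less than $t$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:house}]
The second statement follows from the first and Lemma \ref{lem:Rumely}. For the first we use the setting of Section \ref{sec:setup}, where now $\Sigma$ consists of algebraic integers of house at most $B$.

Choose monomials $s_1,s_2,\ldots$ in the $x_g$, of total degrees $d_1\leq d_2\leq\cdots$, such that for each $n$ those with $d_j\leq n$ form a basis of the image in $K[Y]$ of the polynomials of degree at most $n$. The sequence is infinite, and $j\leq(d_j+1)^N$. Let $r\in\IN$. By \eqref{eq:det} there are $\alpha_1,\ldots,\alpha_r\in\Sigma$ such that
$$\beta=\det(s_j(\alpha_i))_{i,j\leq r}$$
is a non-zero algebraic integer. Its house is at most $r!\,B^{d_1+\cdots+d_r}$.

Let $v$ lie above $p\in S$, and use the notation of Section \ref{sec:local} for the extension $E/E_0$ of Lemma \ref{lem:setup}. Let $(u_i)$ be an $\OO_0$-basis of $\OO$, with dual basis $(u_i^*)$ for the trace. On $\Omega_v$ we have
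$$x_g=\sum_iu_iz_{g,i},\qquad\text{where }\ z_{g,i}=\mathrm{Tr}_{E/E_0}(u_i^*x_g).$$
The functions $z_{g,i}$ take values in $\OO_0$, and by \eqref{eq:conj} they are $E$-linear combinations of the $x_{g'}$ with $g'\in G$.

For each $n$ there is a monic $P_n\in\OO_0[z]$ of degree $n$ whose values on $\OO_0$ are divisible by $\varpi^{w(n)}$, where
$$w(n)=\sum_{k\geq1}\lfloor n/q^k\rfloor=\frac n{q-1}+O(\log(n+2)).$$
Indeed, choose $c_0,c_1,\ldots\in\OO_0$ such that for all $k$ and $l$ the $c_i$ with $lq^k\leq i<(l+1)q^k$ represent all classes modulo $\varpi^k$, and put $P_n=\prod_{i<n}(z-c_i)$.

Now write $s_j$ as an $\OO$-linear combination of monomials of degree $d_j$ in the $z_{g,i}$, and replace each power $z_{g,i}^n$ by $P_n(z_{g,i})$. This changes $s_j$ by a polynomial of lower degree in the $x_g$, hence by an $E$-linear combination of $s_1,\ldots,s_{j-1}$. So the determinant is unchanged. It follows that for every $K$-embedding $\iota:L\to\overline{K_v}$,
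$$\log|\iota(\beta)|_v\leq-\frac{\log p}{e_p(q_p-1)}\sum_{j\leq r}d_j+O\Big(\sum_{j\leq r}\log(d_j+2)\Big),$$
with an implied constant independent of $r$. The product formula for $\beta$ now gives
$$\Big(\sum_{p\in S}\frac{\log p}{e_p(q_p-1)}-\log B\Big)\sum_{j\leq r}d_j\leq\log r!+O\Big(\sum_{j\leq r}\log(d_j+2)\Big).$$
Since $d_j\geq j^{1/N}-1$, the right-hand side is $o(\sum_{j\leq r}d_j)$ as $r\to\infty$. Hence $B\geq\prod_{p\in S}p^{1/(e_p(q_p-1))}$. As $S$ was an arbitrary finite subset of $S(F)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectrum}]
For $t=1$ take $F=\Qbar$. Let $t>1$, and choose $p_0\geq2$ with $(1-1/p_0)^2\geq1-2\epsilon$. We construct finite sets $\emptyset=S_0\subset S_1\subset\cdots$ of primes $p\geq p_0$, and distinct algebraic integers $\alpha_1,\alpha_2,\ldots$ of house less than $t$, such that for $i\geq1$
$$\log t-1/i<c(S_i)<\log t\qquad\text{and}\qquad\alpha_1,\ldots,\alpha_i\in\IQ^{S_i}.$$
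Suppose this has been done up to the index $i-1$. By Chebotarev's theorem, the sum of $\log p/(p-1)$ over the primes that split completely in $\IQ(\alpha_1,\ldots,\alpha_{i-1})$ diverges. Its terms tend to $0$. So we can add finitely many of these primes to $S_{i-1}$ to get a set $S_i$ with $c(S_i)$ in the required range. Lemma \ref{lem:Rumely} then provides $\alpha_i$.

Put $S=\bigcup_iS_i$ and $F=\IQ^S$. Then $c(S)=\log t$, and $F$ contains all the $\alpha_i$. Let $L$ be a finite extension of $F$. The $\alpha_i$ show that $\Nhouse(\OO_L)\leq t$ and $\N_h(L)\leq\log t$. Theorem \ref{thm:house} gives $\Nhouse(\OO_L)\geq t$, and Theorem \ref{thm:Weil} gives
\[
\N_h(L)\geq\frac12\sum_{p\in S}\Big(1-\frac1p\Big)^2\frac{\log p}{p-1}\geq\Big(\frac12-\epsilon\Big)\log t.\qedhere
\]
\end{proof}

\end{document}
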